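\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{theorem}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{On the existence of test modules for projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module $K$ is a test module for projectivity if $\Ext^1_R(M,K)=0$ holds only for projective $M$. Trlifaj showed that, consistently, only right perfect rings have such a module. \v{S}aroch and Trlifaj obtained one from the Weak Diamond Principle $\Phi$ when all flat $R$-modules have finite projective dimension. We remove the restriction on $R$: under $\Phi$, every ring has a test module for projectivity. Hence the existence of test modules over all rings is independent of ZFC + GCH. A strongly compact cardinal above $|R|$ can replace $\Phi$, and the left-hand class of any hereditary cotorsion pair of finite type can replace the projective modules. Along the way we prove in ZFC that the modules of finite cotorsion dimension detect projectivity over every ring.
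\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a ring; modules are right $R$-modules unless we say otherwise. A class $\cS$ of modules has the two orthogonal classes
\[
{}^{\perp}\cS=\{M:\Ext^1_R(M,S)=0\text{ whenever }S\in\cS\}
\]
and
\[
\cS^{\perp}=\{M:\Ext^1_R(S,M)=0\text{ whenever }S\in\cS\}.
\]
We omit the braces when $\cS$ has one member. A module $K$ is a \textit{test module} for a class $\cF$ if $\cF={}^{\perp}K$.

Two classes form a \textit{cotorsion pair} $(\cF,\cC)$ if $\cF={}^{\perp}\cC$ and $\cC=\cF^{\perp}$. (When $\cF$ has a test module, the pair is called ``generated by a set'' in \cite{EST} and ``cogenerated by a set'' in \cite{GT}. We avoid both terms.) The pair is \textit{hereditary} if $\Ext^i_R(F,C)=0$ for all $F\in\cF$, $C\in\cC$ and $i\geq1$. It is \textit{of finite type} if $\cC=\cS^{\perp}$ for a set $\cS$ of modules which have resolutions by finitely generated free modules.

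The basic hereditary pair of finite type consists of the projective modules and the class of all modules. Other examples are the tilting cotorsion pairs \cite[Chap.~13]{GT} and, over a right coherent ring, the pair whose right-hand class consists of the FP-injective modules.

\smallskip

Our problem is whether every ring can have a test module for projectivity, that is, for the class of projective modules. This asks for a dual of Baer's Criterion, by which a single module tests injectivity over any given ring. Whitehead's problem is the question whether $\mathbb{Z}$ is a test module for projectivity of abelian groups, so one expects set theory to be involved. On the negative side there is the following result of Trlifaj \cite{T96}, which builds on work of Eklof and Shelah \cite{ES}:

\begin{theorem}
\label{neg} Every right perfect ring has a test module for projectivity. It is consistent with ZFC + GCH that no other ring has one.
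\end{theorem}

On the positive side, it was shown in \cite{T96} that test modules consistently exist over right hereditary rings. The most general result known to us is due to \v{S}aroch and Trlifaj \cite{ST}. It uses the Weak Diamond Principle $\Phi$, a consequence of V = L which is stated in Section 3.

\begin{theorem}
\label{known} Assume $\Phi$. If every flat $R$-module has finite projective dimension, then $R$ has a test module for projectivity.
\end{theorem}

Cox \cite{Cox} derived test modules from Vop\v{e}nka's Principle, under a closure hypothesis which holds over hereditary rings. These results leave open whether some ring can be shown in ZFC to have no test module for projectivity. For instance, Theorem \ref{known} says nothing about von Neumann regular rings of infinite global dimension, such as the free Boolean ring on $\aleph_\omega$ generators \cite{P}.

\smallskip

We prove that no hypothesis on the ring is needed:

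\begin{theorem}
\label{main} Let $R$ be any ring, let $\kappa=|R|+\aleph_0$, and let $(\cF,\cC)$ be a hereditary cotorsion pair of finite type.
\begin{enumerate}
\item If $\Phi$ holds, then $\cF$ has a test module of cardinality at most $2^{\kappa}$.
\item If $\theta>\kappa$ is a strongly compact cardinal, then $\cF$ has a test module of cardinality at most $\theta$.
\end{enumerate}
In particular, under either hypothesis $R$ has a test module for projectivity.
\end{theorem}

With Theorem \ref{neg}, this settles the problem:

\begin{corollary}
\label{maincor} The assertion that every ring has a test module for projectivity is independent of ZFC + GCH. Moreover, $\Phi$ implies the following for every ring $R$, where $\mu=2^{|R|+\aleph_0}$.
\begin{enumerate}
\item There is an epimorphism $\pi:R^{(\mu)}\to V$ such that a module $M$ is projective if and only if every homomorphism $M\to V$ factors through $\pi$.
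\item For each $m\in\omega$, the class of modules of projective dimension at most $m$ has a test module.
\end{enumerate}
\end{corollary}

\noindent \textsc{Proof}. Both GCH and $\Phi$ hold in L, so independence follows from Theorems \ref{neg} and \ref{main}. Assume $\Phi$ and let $K$ be a test module for projectivity with $|K|\leq\mu$. Since $\mu^{|R|+\aleph_0}=\mu$, Baer's construction embeds $K$ in an injective module $I$ with $|I|\leq\mu$. Let $\pi$ be a composite of epimorphisms $R^{(\mu)}\to I\to I/K$. If every homomorphism $M\to I/K$ factors through $\pi$, then $\Ext^1_R(M,K)=0$, so $M$ is projective. The converse is clear. For (2), take an $m$th cosyzygy of $K$. \qed

\smallskip

Our test modules come from an idea of Eklof, Shelah and Trlifaj \cite{EST}, who studied the opposite problem of finding $B$ with $({}^{\perp}K)^{\perp}=B^{\perp}$ for a given $K$. They took the module $A\in B^{\perp}$ which is built in \cite{ET1} as a long chain with factors $B$, and used the chain to show that $\Ext^1_R(H,A)\neq0$ for a module $H$ defined by a ladder system. So a module designed to make Ext vanish also serves to detect non-vanishing. We show that a module of this kind detects \emph{all} modules up to its own size which lie outside ${}^{\perp}(B^{\perp})$ but whose syzygies lie inside.

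Such a module accounts for one homological dimension, and a flat module may have infinite projective dimension. The following theorem of ZFC shows that $\omega$ of them are nevertheless enough. A module $C$ has \textit{finite cotorsion dimension} if for some $n$ we have $\Ext^{n+1}_R(Y,C)=0$ for all flat $Y$.

\begin{theorem}
\label{fcd} Over any ring, a module $M$ is projective if and only if $\Ext^1_R(M,C)=0$ for every module $C$ of finite cotorsion dimension.
\end{theorem}

This strengthens the theorem of Benson and Goodearl \cite{BG} that a flat module $M$ is projective if there is an exact sequence $0\to M\to P\to M\to0$ with $P$ projective. Indeed, for such an $M$ the groups $\Ext^n_R(M,C)$, $n\geq1$, are all isomorphic. (For periodicity in pairs of finite type see \cite{Pos}.) The proof is an induction in which cardinality decreases while the dimension of a cube of submodels increases. That scheme is borrowed from Shelah's work on higher amalgamation \cite{Sh83}. Elementary submodels were applied to cotorsion pairs in \cite{Cox}.

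\smallskip

Section 2 constructs the test modules and proves a general form of Theorem \ref{fcd}, using ZFC only. Weak diamonds and strongly compact cardinals enter in Section 3.

\section{Results in ZFC}

For the rest of the paper, $R$ is a ring and $\kappa=|R|+\aleph_0$. A module is \textit{small} if its cardinality is at most $\kappa$. There are at most $2^\kappa$ small modules up to isomorphism.

A module $M$ is \textit{$\cT$-filtered} if there is a continuous chain of submodules $(M_\nu:\nu\leq\sigma)$, with $M_0=0$ and $M_\sigma=M$, in which each factor $M_{\nu+1}/M_\nu$ is zero or isomorphic to a member of $\cT$. We need the following known facts. Part (a) is Eklof's Lemma, (b) is due to Eklof--Trlifaj and \v{S}\v{t}ov\'{\i}\v{c}ek--Trlifaj, and (c) is the Hill Lemma; see \cite[6.2, 6.14, 7.13 and 7.10]{GT}.

\begin{theorem}
\label{filt} Let $\cT$ be a set of small modules.
\begin{enumerate}
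\item[(a)] For any $C$, a module filtered by members of ${}^{\perp}C$ belongs to ${}^{\perp}C$.
\item[(b)] If $R\in\cT$, then each member of ${}^{\perp}(\cT^{\perp})$ is a direct summand of a $\cT$-filtered module, and is itself filtered by small members of ${}^{\perp}(\cT^{\perp})$.
\item[(c)] A $\cT$-filtered module $X$ has a family $\cH$ of submodules, containing $0$ and $X$ and closed under arbitrary sums, such that $H'/H$ is $\cT$-filtered whenever $H\subseteq H'$ are in $\cH$, and each subset $W$ of $X$ lies in a member of $\cH$ of cardinality at most $|W|+\kappa$. \qed
\end{enumerate}
\end{theorem}

Fix a hereditary cotorsion pair $(\cF,\cC)$ of finite type. Let $\cS$ be a set of representatives, including $R$, of all members of $\cF$ which have resolutions by finitely generated free modules. Then $\cC=\cS^{\perp}$, and so $\cC$ is closed under direct sums. Up to isomorphism, $\cS$ is closed under extensions, direct summands and kernels of epimorphisms.

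Let $\cG$ be the class of direct limits of members of $\cS$. In the main case, where $\cF$ is the class of projective modules, $\cG$ is the class of flat modules. The next lemma is standard (cf.\ \cite{ET2}).

\begin{lemma}
\label{lim} We have $\cG={}^{\perp}(\cG^{\perp})$. The class $\cG$ is closed under syzygies, and each of its members is filtered by small members of $\cG$. There is $K_0\in\cC$ such that $|K_0|\leq2^\kappa$ and ${}^{\perp}K_0\subseteq\cG$.
\end{lemma}

\noindent \textsc{Proof}. Let $\cL$ be the class of left modules $L$ such that $\Tor_1^R(S,L)=0$ for all $S\in\cS$. In view of the closure properties of $\cS$, a theorem of Angeleri H\"ugel and Trlifaj \cite[8.40]{GT} gives
\[
\cG=\{Y:\Tor_1^R(Y,L)=0\text{ for all }L\in\cL\}.
\]
Thus $\cG={}^{\perp}\{L^*:L\in\cL\}$, where $L^*=\Hom_{\mathbb{Z}}(L,\mathbb{Q}/\mathbb{Z})$. This proves the first assertion. Each member of $\cS$ has a syzygy in $\cS$, so dimension shifting shows that $\cL$, and then $\cG$, is closed under syzygies.

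Tor turns pure exact sequences into short exact sequences. Hence $\cG$ and $\cL$ are closed under pure submodules and pure quotients. Every module is the union of a continuous chain of pure submodules with small factors, which gives the required filtrations. Every left module is the directed union of its small pure submodules, so only the small $L\in\cL$ are needed in the description of $\cG$. Let $K_0$ be the direct sum of the modules $L^*$, where $L$ runs through representatives of these. Each $L^*$ is in $\cC$ because $\cS\subseteq\cG$. \qed

\begin{definition}
\label{chain} For $n\in\omega$ let
\[
\cC_n=\{C\in\cC:\Ext^{n+1}_R(Y,C)=0\text{ for all }Y\in\cG\},\qquad \cF_n={}^{\perp}\cC_n .
\]
Thus $\cC_0=\cG^{\perp}$ and $\cF_0=\cG$. Let $\cT_n$ be a set of representatives of the small members of $\cF_n$. For each $Y\in\cT_0$ fix a resolution by small free modules, with syzygies $\Omega^nY$, and put $\cS_n=\cS\cup\{\Omega^nY:Y\in\cT_0\}$.
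\end{definition}

\begin{lemma}
\label{basic} Let $n\in\omega$.
\begin{enumerate}
\item[(a)] $\cC_n\subseteq\cC_{n+1}$ and $\cF\subseteq\cF_{n+1}\subseteq\cF_n$.
\item[(b)] $\cF_n$ is the class of $\cT_n$-filtered modules, and $\cC_n=\cT_n^{\perp}$. Each member of $\cF_n$ is a direct summand of an $\cS_n$-filtered module.
\item[(c)] $\Ext^2_R(X,C)=0$ for all $X\in\cF_n$ and $C\in\cC_{n+1}$.
\item[(d)] Let $m\in\{n,n+1\}$. If $X'\subseteq X\in\cF_m$ and $X/X'\in\cF_n$, then $X'\in\cF_m$.
\end{enumerate}
\end{lemma}

\noindent \textsc{Proof}. Part (a) holds because $\cG$ is closed under syzygies. By Lemma \ref{lim}, and Theorem \ref{filt}(a) applied to $n$th cosyzygies, we have $\cC_n=\cS_n^{\perp}$. Now (b) follows from Theorem \ref{filt}(a) and (b). A cosyzygy of a member of $\cC_{n+1}$ belongs to $\cC_n$, since $(\cF,\cC)$ is hereditary. This gives (c). Part (d) follows from (a), (c) and the long exact sequence for Ext. \qed

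\smallskip

We come to the module $A$ of \cite{ET1} and \cite{EST}. In our version each extension problem is solved $\mu$ times at each stage, and this makes $A$ universal. Sorting the factors of a filtration into $\kappa^+$ levels, as we do in the proof, is a device found in \cite{En}.

\begin{lemma}
\label{generic} Let $\cT$ be a set of pairwise non-isomorphic small modules, and let $\mu$ be an infinite cardinal with $\mu^\kappa=\mu$. There is $A\in\cT^{\perp}$ with $|A|\leq\mu$ such that every $\cT$-filtered module of cardinality at most $\mu$ embeds in $A$ with $\cT$-filtered cokernel.
\end{lemma}

\noindent \textsc{Proof}. Write each $T\in\cT$ as $P_T/L_T$ with $P_T$ small and free. We define a continuous chain $(A_\xi:\xi<\kappa^+)$, starting from $A_0=0$. Given $A_\xi$, let $I_\xi$ be the set of triples $t=(T,f,\beta)$ with $T\in\cT$, $f\in\Hom_R(L_T,A_\xi)$ and $\beta<\mu$. Let $A_{\xi+1}$ be the pushout of the inclusion $\bigoplus_{t\in I_\xi}L_T\to\bigoplus_{t\in I_\xi}P_T$ along the sum of the maps $f$. For each $t$ we obtain an extension $g_{\xi,t}:P_T\to A_{\xi+1}$ of $f$, and these maps induce an isomorphism
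\[
\textstyle\bigoplus_{t\in I_\xi}T\cong A_{\xi+1}/A_\xi .
\]
Let $A$ be the union of the chain. Since $\mu^\kappa=\mu$, we have $|A|\leq\mu$. A homomorphism $L_T\to A$ takes its values in some $A_\xi$, and therefore extends to $P_T$. So $A\in\cT^{\perp}$.

Let $|M|\leq\mu$, and let $(M_\nu:\nu\leq\sigma)$ be a strictly increasing filtration of $M$ with $M_{\nu+1}/M_\nu\cong T_\nu\in\cT$. Choose an injection $\beta:\sigma\to\mu$, and lift $P_{T_\nu}\to T_\nu$ to $h_\nu:P_{T_\nu}\to M_{\nu+1}$. Then $M_\nu=\sum_{\nu'<\nu}\im h_{\nu'}$, and $M_{\nu+1}$ is the pushout of $P_{T_\nu}$ and $M_\nu$ over $L_{T_\nu}$.

By recursion on $\nu$ we define ordinals $\xi(\nu)<\kappa^+$ and a homomorphism $e:M\to A$ with $e(\im h_\nu)\subseteq A_{\xi(\nu)+1}$. Suppose that $e$ is defined on $M_\nu$. As $L_{T_\nu}$ is small, we can choose $\xi(\nu)$ so that
\[
h_\nu(L_{T_\nu})\subseteq\textstyle\sum\{\im h_{\nu'}:\nu'<\nu,\ \xi(\nu')<\xi(\nu)\}.
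\]
Then $t(\nu)=(T_\nu,\,eh_\nu{\upharpoonright}L_{T_\nu},\,\beta(\nu))$ belongs to $I_{\xi(\nu)}$. Extend $e$ to the pushout $M_{\nu+1}$ by requiring $eh_\nu=g_{\xi(\nu),t(\nu)}$.

Put $M^\xi=\sum\{\im h_\nu:\xi(\nu)<\xi\}$. These submodules form a continuous chain with union $M$, and $e(M^\xi)\subseteq A_\xi$. Consider the maps
\[
\textstyle\bigoplus_{\xi(\nu)=\xi}T_\nu\longrightarrow M^{\xi+1}/M^\xi\longrightarrow A_{\xi+1}/A_\xi
\]
induced by the $h_\nu$ and by $e$. The first is onto. The composite is the inclusion of the summands indexed by the triples $t(\nu)$, which are distinct. So the second map is injective, and its cokernel is a direct sum of members of $\cT$. It follows that $e$ is injective and that $e(M)\cap A_\xi=e(M^\xi)$ for all $\xi$. Hence these cokernels are the factors of the chain $(A_\xi+e(M))/e(M)$, and $A/e(M)$ is $\cT$-filtered. \qed

\begin{lemma}
\label{test} Let $n\in\omega$, and let $\mu$ be an infinite cardinal with $\mu^\kappa=\mu$. There is $K_{n+1}\in\cC_{n+1}$ with $|K_{n+1}|\leq\mu$ such that every $X\in\cF_n\cap{}^{\perp}K_{n+1}$ of cardinality at most $\mu$ belongs to $\cF_{n+1}$.
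\end{lemma}

\noindent \textsc{Proof}. Let $K_{n+1}$ be the module $A$ of Lemma \ref{generic} for $\cT=\cT_{n+1}$. Given $X$, write $X=P/L$ with $P$ free and $|P|\leq\mu$. By Lemma \ref{basic}(d), $L\in\cF_{n+1}$. So there is an embedding $e:L\to A$ with cokernel in $\cF_{n+1}$. If $C\in\cC_{n+1}$, then every homomorphism $L\to C$ factors through $e$. But $e$ extends to $P$, because $\Ext^1_R(X,A)=0$. Thus every homomorphism $L\to C$ extends to $P$, that is, $\Ext^1_R(X,C)=0$. \qed

\smallskip

It remains to identify the intersection of the classes $\cF_n$. By a \textit{complex} we mean a chain complex of modules concentrated in degrees $\geq0$. For a complex $Q$, and a module $C$ with injective resolution $I$, let $\Ext^j_R(Q,C)$ be the $j$th cohomology group of the total cochain complex $\Hom_R(Q,I)$. These groups are invariant under quasi-isomorphisms and have the usual long exact sequences. We need a form of Eklof's Lemma in which the connecting maps may have kernels.

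\begin{lemma}
\label{cones} Let $(Q_\alpha:\alpha\leq\sigma)$ be a direct system of complexes such that $Q_\delta=\varinjlim_{\alpha<\delta}Q_\alpha$ for all limit $\delta\leq\sigma$. Suppose that $\Ext^1_R(-,C)$ vanishes on $Q_0$ and on the mapping cone of each map $Q_\alpha\to Q_{\alpha+1}$. Then $\Ext^1_R(Q_\sigma,C)=0$.
\end{lemma}

\noindent \textsc{Proof}. Put $D_\alpha=\Hom_R(Q_\alpha,I)$. At limit ordinals, $D_\delta=\varprojlim_{\alpha<\delta} D_\alpha$. Since $D_\alpha$ is zero in negative degrees, $H^0(D_\alpha)$ is its group of $0$-cocycles. By hypothesis, the map $D_{\alpha+1}\to D_\alpha$ is onto on $H^0$ and one-one on $H^1$.

Let $z$ be a $1$-cocycle of $D_\sigma$, with image $z_\alpha$ in $D_\alpha$. We choose compatible $b_\alpha\in D_\alpha^0$ with $db_\alpha=z_\alpha$. There is no difficulty at $0$ or at limits. Given $b_\alpha$, injectivity on $H^1$ provides $b'\in D^0_{\alpha+1}$ with $db'=z_{\alpha+1}$. The image of $b'$ differs from $b_\alpha$ by a $0$-cocycle. Lift that cocycle to a $0$-cocycle of $D_{\alpha+1}$, and use it to correct $b'$ to the required $b_{\alpha+1}$. In the end $z=db_\sigma$. \qed

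\smallskip

Theorem \ref{fcd} is the case of the next result in which $\cC$ is the class of all modules.

\begin{theorem}
\label{inter} $\bigcap_{n\in\omega}\cF_n=\cF$.
\end{theorem}

\noindent \textsc{Proof}. Let $X\in\bigcap_n\cF_n$ and $C\in\cC$. We must show that $\Ext^1_R(X,C)=0$. Let $p$ be a tuple listing $R$, $X$, $\cS$, $\cT_0$ and functions which assign:
\begin{itemize}
\item to each $S\in\cS$, a resolution by finitely generated free modules;
\item to each $Y\in\cT_0$, the resolution fixed in Definition \ref{chain}, and a presentation of $Y$ as a direct limit of members of $\cS$;
\item to each $n\in\omega$, a module with an $\cS_n$-filtration, and maps exhibiting $X$ as a direct summand of that module.
\end{itemize}
Take a regular $\chi>\kappa$ with $p\in H(\chi)$, and a well-ordering $<^*$ of $H(\chi)$. In this proof a \textit{model} is an elementary submodel of $(H(\chi),\in,<^*)$ which has $p$ as an element. There are definable Skolem functions, so the intersection of two models is a model.

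If $N$ is a model and $Y\in N$ is a module, then $Y\cap N$ is a module over the subring $R\cap N$. Put
\[
Y[N]=(Y\cap N)\otimes_{R\cap N}R .
\]
This $R$-module is functorial for inclusions of models and for homomorphisms belonging to $N$. The construction takes unions of chains of models to direct limits.

By elementarity, an exact sequence belonging to $N$ stays exact when it is intersected with $N$. If $Y$ is free with basis $J\in N$, then $Y\cap N$ is free over $R\cap N$ with basis $J\cap N$, so $Y[N]$ is free over $R$ with that basis.

Let $S\in\cS\cap N$. Intersecting its resolution with $N$ gives a free resolution of $S\cap N$. Tensoring this with $R$ gives back the original resolution, since the bases are finite. Hence the natural map $S[N]\to S$ is an isomorphism, and $\Tor_1^{R\cap N}(S\cap N,R)=0$.

Now let $Y\in N$ be a small member of $\cG$. Then $N$ contains an isomorphism of $Y$ with a member of $\cT_0$, and so a presentation $Y=\varinjlim_{i\in J}S_i$ with $S_i\in\cS$. By elementarity $J\cap N$ is directed and $Y\cap N=\varinjlim_{i\in J\cap N}(S_i\cap N)$. Therefore
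\begin{equation}
\label{trace}
Y[N]\cong\varinjlim\nolimits_{i\in J\cap N}S_i\quad\text{and}\quad\Tor_1^{R\cap N}(Y\cap N,R)=0 .
\end{equation}
In particular, if a short exact sequence belongs to $N$ and its last term is a small member of $\cG$, then it stays exact under $(-)[N]$.

An \textit{$n$-cube} is a tuple $\bar N=(N;N_1,\dots,N_n)$ of models, where $n\geq0$. Its \textit{size} is $|N|$. For $u\subseteq\{1,\dots,n\}$ let $N_u=N\cap\bigcap_{i\in u}N_i$, so that $N_\emptyset=N$. For a module $Y$ belonging to all the $N_u$, let $Q(\bar N,Y)$ be the \v{C}ech complex whose term in degree $k$ is $\bigoplus_{|u|=k}Y[N_u]$. Its differential is the alternating sum of the maps $Y[N_u]\to Y[N_{u\setminus\{i\}}]$, $i\in u$. We claim that

\begin{quotation}
($\dagger$) $\Ext^1_R(Q(\bar N,X),C)=0$ for every $n$ and every $n$-cube $\bar N$.
\end{quotation}

\noindent This will prove the theorem, because for the $0$-cube with $N=H(\chi)$ the complex is $X$ itself. We prove ($\dagger$) by induction on the size, for all $n$ at once.

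\smallskip

\textit{Countable size.} We begin with three observations about an $m$-cube $\bar N$ of countable size and a module $Y$ belonging to all of its models.

(i) If $Y\in\cS$ or $Y$ is free, then $\Ext^j_R(Q(\bar N,Y),C)=0$ for $j\geq1$. For if $Y\in\cS$, then $Q(\bar N,Y)$ is the \v{C}ech complex of a constant diagram. It is $Y$ when $m=0$, and it is acyclic when $m>0$. If $Y$ is free, let $J$ be its $<^*$-least basis. Then $Q(\bar N,Y)$ is the direct sum, over $x\in J\cap N$, of the \v{C}ech complexes of the constant diagrams $R$ on the subsets of $\{i:x\in N_i\}$. Each summand is acyclic or is $R$ in degree $0$.

(ii) If $Y\in\cT_0$, then $\Ext^j_R(Q(\bar N,Y),C)=0$ for $j\geq m+2$. By (\ref{trace}), each $Y[N_u]$ is the direct limit of a sequence of members $S_k$ of $\cS$. So there is an exact sequence
\[
0\to\textstyle\bigoplus_kS_k\to\bigoplus_kS_k\to Y[N_u]\to0,
\]
and $\Ext^j_R(Y[N_u],C)=0$ for $j\geq2$. The assertion follows because the complex lies in degrees $0,\dots,m$.

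(iii) If $Y\in\cT_0$ and $m\leq n$, then $\Ext^1_R(Q(\bar N,\Omega^{n+1}Y),C)=0$. Indeed, the syzygies of $Y$ are small members of $\cG$. So the free resolution $(P_k)$ of $Y$ yields exact sequences of complexes
\[
0\to Q(\bar N,\Omega^{k+1}Y)\to Q(\bar N,P_k)\to Q(\bar N,\Omega^kY)\to0 .
\]
By (i), the group in question is isomorphic to $\Ext^{n+2}_R(Q(\bar N,Y),C)$, which is zero by (ii).

Now let $\bar N$ be an $n$-cube of countable size. The parameter $p$ provides a module $Z$, having $X$ as a direct summand, with an $\cS_{n+1}$-filtration $(Z_\nu:\nu\leq\sigma)$. Since $Q(\bar N,X)$ is a direct summand of $Q(\bar N,Z)$, it is enough to treat the latter. For every $\nu\leq\sigma$, whether or not it belongs to the models, let $Q_\nu$ be the \v{C}ech complex formed from the modules
\[
(Z_\nu\cap N_u)\otimes_{R\cap N_u}R .
\]
These complexes form a continuous direct system from $Q_0=0$ to $Q_\sigma=Q(\bar N,Z)$.

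Fix $\nu<\sigma$. If $\nu\notin N_u$, then $Z_{\nu+1}\cap N_u=Z_\nu\cap N_u$, because $\nu$ is definable from the filtration and any element of $Z_{\nu+1}\setminus Z_\nu$. If $\nu\in N_u$, then by (\ref{trace}) the sequence
\[
0\to Z_\nu[N_u]\to Z_{\nu+1}[N_u]\to(Z_{\nu+1}/Z_\nu)[N_u]\to0
\]
is exact. Thus $Q_\nu\to Q_{\nu+1}$ is injective, and its cone is quasi-isomorphic to its cokernel. The cokernel is zero if $\nu\notin N$. Otherwise it is $Q(\bar N',Z_{\nu+1}/Z_\nu)$, where $\bar N'$ is obtained from $\bar N$ by deleting the $N_i$ with $\nu\notin N_i$. This is an $m$-cube with $m\leq n$. The intersection of its models contains $\nu$. So it contains an isomorphism of $Z_{\nu+1}/Z_\nu$ with a member of $\cS$, or else some $Y\in\cT_0$ and an isomorphism of $Z_{\nu+1}/Z_\nu$ with $\Omega^{n+1}Y$. By (i) or (iii), $\Ext^1_R(-,C)$ vanishes on the cokernel. Lemma \ref{cones} now gives ($\dagger$) for $\bar N$.

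\smallskip

\textit{Uncountable size.} Let $|N|=\lambda>\aleph_0$. Taking Skolem hulls of $p$ together with initial segments of an enumeration of $N$, we get a continuous chain of models $(M_\alpha:\alpha\leq\lambda)$ with $M_\lambda=N$ and $|M_\alpha|<\lambda$ for $\alpha<\lambda$. The complexes
\[
Q_\alpha=Q((M_\alpha;N_1,\dots,N_n),X)
\]
form a continuous direct system ending in $Q(\bar N,X)$. The cone of $Q_\alpha\to Q_{\alpha+1}$ is
\[
Q((M_{\alpha+1};M_\alpha,N_1,\dots,N_n),X),
\]
the complex of an $(n+1)$-cube of size less than $\lambda$. The inductive hypothesis applies to these cones and to $Q_0$, and Lemma \ref{cones} finishes the proof. \qed

\section{Proof of Theorem \ref{main}}

Put $\mu=2^\kappa$ in Case (1) of the theorem and $\mu=\theta$ in Case (2). Either way $\mu^\kappa=\mu$. Take $K_0$ from Lemma \ref{lim} and $K_1,K_2,\dots$ from Lemma \ref{test}, and let
\[
K=\textstyle\bigoplus_{n\in\omega}K_n .
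\]
Then $|K|\leq\mu$ and $K\in\cC$, so $\cF\subseteq{}^{\perp}K$. We shall prove that for each $n$,

\begin{quotation}
($*$) every $X\in\cF_n\cap{}^{\perp}K_{n+1}$ belongs to $\cF_{n+1}$.
\end{quotation}

\noindent Granting this, a member of ${}^{\perp}K$ lies in $\cF_0$ by the choice of $K_0$, then in every $\cF_n$ by ($*$), and then in $\cF$ by Theorem \ref{inter}. So $K$ is a test module for $\cF$.

Fix $n$ and write $A=K_{n+1}$. For $X$ as in ($*$), let $\cH$ be the family given by Theorem \ref{filt}(c) for a $\cT_n$-filtration of $X$. If $H\in\cH$, then $X/H\in\cF_n$, so $\Ext^2_R(X/H,A)=0$ by Lemma \ref{basic}(c). Since also $\Ext^1_R(X,A)=0$, we obtain
\begin{equation}
\label{sub}
\cH\subseteq\cF_n\cap{}^{\perp}A .
\end{equation}
Over a hereditary ring ${}^{\perp}A$ is closed under all submodules, and (\ref{sub}) is our substitute for this. With it, Case (1) follows Shelah's method for Whitehead groups (cf.\ \cite[Chap.~XII]{EM}, \cite{ET2}, \cite{ST}), and Case (2) follows the ultraproduct proof of compactness for free and projective modules (cf.\ \cite[Chap.~II]{EM}, \cite{ST}).

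\smallskip

The hypothesis of Case (1) is the weak diamond of Devlin and Shelah \cite{DS} on every stationary set. It holds if V = L; see \cite[Chap.~VI]{EM}.

\begin{quote}
\textbf{($\Phi$)} Let $\lambda$ be regular and uncountable, and let $E\subseteq\lambda$ be stationary. Let $W$ be the union of a continuous chain $(W_\nu:\nu<\lambda)$ of sets of cardinality less than $\lambda$, and let $c_\nu:\mathcal{P}(W_\nu)\to2$ for $\nu\in E$. Then there is $g:E\to2$ such that, for every $V\subseteq W$, the set $\{\nu\in E:c_\nu(V\cap W_\nu)=g(\nu)\}$ is stationary.
\end{quote}

Assume $\Phi$. We prove ($*$) by induction on $\lambda=|X|$. For $\lambda\leq\mu$ it is Lemma \ref{test}.

Suppose that $\lambda>\mu$ is singular. We use Shelah's Singular Compactness Theorem in the following form \cite[7.29]{GT}. Let $\cT$ be a set of small modules. Assume that for each regular $\rho$ with $\kappa<\rho<\lambda$ there is a family of $\cT$-filtered submodules of $X$ of cardinality less than $\rho$ which contains $0$, is closed under unions of chains of length less than $\rho$, and has a member containing any given subset of $X$ of cardinality less than $\rho$. Then $X$ is $\cT$-filtered. By (\ref{sub}) and the inductive hypothesis, the families $\{H\in\cH:|H|<\rho\}$ have these properties for $\cT=\cT_{n+1}$. So $X\in\cF_{n+1}$.

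Suppose that $\lambda>\mu$ is regular. Write $X$ as the union of a continuous chain $(X_\nu:\nu<\lambda)$ of members of $\cH$ of cardinality less than $\lambda$, with $X_0=0$. After passing to a closed unbounded subchain we may assume that, whenever $\Ext^1_R(X_{\nu'}/X_\nu,A)\neq0$ for some $\nu'$ with $\nu<\nu'<\lambda$, this already happens for $\nu'=\nu+1$. Let
\[
E=\{\nu<\lambda:\Ext^1_R(X_{\nu+1}/X_\nu,A)\neq0\}.
\]
By (\ref{sub}), $0\notin E$. If $E$ is not stationary, restrict the chain to a club which contains $0$ and misses $E$. The factors of the resulting chain are in $\cF_n\cap{}^{\perp}A$ and have cardinality less than $\lambda$. They belong to $\cF_{n+1}$ by induction, and hence so does $X$.

It remains to rule out that $E$ is stationary. Let $P_\nu$ be the free module on the set $X_\nu\setminus\{0\}$, and let $L_\nu$ be the kernel of $P_\nu\to X_\nu$. These form continuous chains, with unions $P$ and $L$, and $P/L\cong X$. For each $\nu$ the sequence
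\[
0\to L_{\nu+1}/L_\nu\to P_{\nu+1}/P_\nu\to X_{\nu+1}/X_\nu\to0
\]
is exact and has a free middle term. By Lemma \ref{basic}(c), it follows that $\Ext^1_R(L_{\nu+1}/L_\nu,A)=0$. So for every homomorphism $\psi:L_\nu\to A$ we can fix an extension $\psi^0:L_{\nu+1}\to A$. For $\nu\in E$ there is also a homomorphism $\tau_\nu:L_{\nu+1}\to A$ which vanishes on $L_\nu$ and has no extension to $P_{\nu+1}$ vanishing on $P_\nu$. In this case put $\psi^1=\psi^0+\tau_\nu$.

Let $\nu\in E$, and let $\varphi:P_\nu\to A$ be a homomorphism. There is $i\in\{0,1\}$ such that $\varphi$ and $(\varphi{\upharpoonright}L_\nu)^i$ have no common extension to $P_{\nu+1}$. Otherwise the difference of two such extensions would extend $\tau_\nu$ and vanish on $P_\nu$. Let $c_\nu$ take the value $i$ on the graph of $\varphi$, and the value $0$ on those subsets of $W_\nu=P_\nu\times A$ which are not graphs of homomorphisms. Note that $|W_\nu|<\lambda$.

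If $E$ is stationary, $\Phi$ provides a function $g$ for these $c_\nu$. Put $g(\nu)=0$ for $\nu\notin E$. Define $\psi:L\to A$ by the recursion
\[
\psi{\upharpoonright}L_{\nu+1}=(\psi{\upharpoonright}L_\nu)^{g(\nu)} .
\]
Since $\Ext^1_R(X,A)=0$, the map $\psi$ extends to some $\varphi:P\to A$. Choose $\nu\in E$ with $c_\nu(\varphi{\upharpoonright}P_\nu)=g(\nu)$. Then $\varphi{\upharpoonright}P_{\nu+1}$ extends both $\varphi{\upharpoonright}P_\nu$ and $(\varphi{\upharpoonright}L_\nu)^{g(\nu)}$, contrary to the definition of $c_\nu$. Thus ($*$) holds in Case (1).

\smallskip

We turn to Case (2). Let $D=\{H\in\cH:|H|<\theta\}$. By (\ref{sub}) and Lemma \ref{test}, $D\subseteq\cF_{n+1}$. The sets $\{H\in D:x\in H\}$, $x\in X$, generate a proper $\theta$-complete filter. As $\theta$ is strongly compact, this filter extends to a $\theta$-complete ultrafilter $U$ on $D$.

We first show that each $\cF_m$ is closed under ultraproducts by $U$. Let $M=\prod_{i\in D}M_i/U$, where $M_i$ has a $\cT_m$-filtration $(M_{i,\nu}:\nu\leq\sigma_i)$ with $\sigma_i>0$. The linear order $\Lambda=\prod_i\sigma_i/U$ is a well-ordering, since $U$ is countably complete. For $w=[f]\in\Lambda$ put
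\[
M_w=\textstyle\prod_iM_{i,f(i)}/U,\qquad M_w^+=\prod_iM_{i,f(i)+1}/U .
\]
A non-zero element $[x_i]$ of $M$ has a \textit{level} $v=[f]\in\Lambda$, determined by $x_i\in M_{i,f(i)+1}\setminus M_{i,f(i)}$ for almost all $i$. The element lies in $M_w$ exactly when $v<w$, and in $M^+_w$ exactly when $v\leq w$. So these submodules form a filtration of $M$ with factors $M_w^+/M_w$. Each factor is an ultraproduct of members of $\cT_m$. Since $2^\kappa<\theta$, it is the ultrapower of a single $T\in\cT_m$, and the diagonal map from $T$ to this ultrapower is an isomorphism. Hence $M\in\cF_m$.

Now let $M$ be the ultrapower of $X$, filtered in this way by using the same $\cT_n$-filtration in every coordinate. Identify $X$ with its diagonal image in $M$. The induced filtration of $M/X$ has the factors
\[
M_w^+/(M_w+(M^+_w\cap X)),\qquad w\in\Lambda .
\]
If $w$ is the class of a constant function, this factor is zero, by the remark on diagonal maps. If not, then no element of $X$ has level $w$, and the factor is $M_w^+/M_w$. Therefore $M/X\in\cF_n$.

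Finally, let $X'=\prod_{H\in D}H/U$. By the choice of $U$ we have $X\subseteq X'\subseteq M$. Closure under ultraproducts gives $X'\in\cF_{n+1}$ and
\[
M/X'\cong\textstyle\prod_{H\in D}(X/H)/U\in\cF_n .
\]
Lemma \ref{basic}(d), applied to $X'/X\subseteq M/X$, shows that $X'/X\in\cF_n$. Applied to $X\subseteq X'$, it then shows that $X\in\cF_{n+1}$.

So ($*$) holds in both cases, and Theorem \ref{main} follows. \qed

\end{document}
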